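\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal E}
\newcommand{\Lp}{L^{\phi(\cdot)}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Generalized Orlicz spaces without growth conditions]{Characterization of generalized Orlicz spaces\\ without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira, H\"ast\"o and Ribeiro obtained the generalized Orlicz modular of a gradient as a limit of smoothed difference quotients, assuming an upper and a lower growth condition. We prove the formula without either of them. In particular, it holds with the exact constant in every Orlicz space, including $\exp L$ and $L^\infty$. The main tool is a sharp Poincar\'e inequality on the Euclidean ball. For doubling integrands we give a necessary and sufficient condition for the formula. For linear growth we characterize functions of bounded variation and find optimal bounds for the limit.
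\end{abstract}

\maketitle

\section{Introduction}

The formula of Bourgain, Brezis and Mironescu \cite{BBM} recovers the $L^p$-norm of a gradient from difference quotients. Translations are in general unbounded on a generalized Orlicz space $\Lp$. H\"ast\"o and Ribeiro \cite{HR}, building on \cite{DH}, therefore used the mean oscillation over a ball, divided by the radius. Ferreira, H\"ast\"o and Ribeiro \cite[Theorem~1.1]{FHR} proved the resulting formula on arbitrary open sets. They assumed a regularity condition (A) in the space variable and two growth conditions: $\phi$ is doubling, (aDec), and grows at least like a power $p>1$, (aInc). This leaves out $\exp L$, $L^\infty$, $L\log L$, variable exponents that reach $1$, and the image processing model of \cite{CLR}.

On $\R^n$, Yang, Yang and Yuan \cite{YYY} replaced (A) by boundedness of the maximal operator and density of smooth functions, keeping both $\phi$ and its conjugate doubling. Jia et al.\ \cite{J} proved norm versions, also of higher order, in ball Banach function spaces; see \cite{BPYYZ} for an account and a continuation. That line of work uses absolutely continuous norms and bounded averaging or maximal operators. For ordinary difference quotients in Orlicz spaces, doubling is known to be unnecessary \cite{ACPS,FBS}. There Jensen's inequality bounds the main part of the functional by its limit. For the mean oscillation such a bound is false, even in $L^1$, by Theorem~\ref{thm:linear} below.

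We go beyond these results in three ways:
\begin{enumerate}
\item we prove the exact formula with no growth condition;
\item for doubling $\phi$, we replace the regularity assumption by one that is necessary and sufficient;
\item we treat linear growth, where the space characterized is of $BV$ type.
\end{enumerate}

Let $\Omega\subset\R^n$ be open and $\phi\in\Phi(\Omega)$; definitions and assumptions are collected in Section~\ref{sec:prelim}. A \emph{family of kernels} consists of functions $\psi_\eps\ge0$ with $\int_0^\infty\psi_\eps\,dr=1$ and $\lim_{\eps\to0^+}\int_\gamma^\infty\psi_\eps\,dr=0$ for all $\gamma>0$. Let $\Omega_r:=\{x:\overline B(x,r)\subset\Omega\}$. For $f\in L^1_\loc(\Omega)$ and $x\in\Omega_r$, put
\[
S_rf(x):=\tfrac1rM^\#_{B(x,r)}f,\qquad M^\#_Bf:=\fint_B|f-f_B|\,dy,\qquad \E_r(f):=\int_{\Omega_r}\phi(x,S_rf)\,dx .
\]
The functionals of \cite{FHR} are
\[
\varrho^\eps_{\#,\Omega}(f):=\int_0^\infty\E_r(f)\psi_\eps(r)\,dr,\qquad
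\|f\|^\eps_{\#,\Omega}:=\inf\{\lambda>0:\varrho^\eps_{\#,\Omega}(f/\lambda)\le1\}.
\]
Two constants appear, with $c_n<\kappa_n$:
\[
c_n:=\fint_{B(0,1)}|y_1|\,dy,\qquad \kappa_n:=\fint_{B(0,1)}\fint_{B(0,1)}|y_1-z_1|\,dy\,dz .
\]
Our main result follows. Assumption (B) concerns only the dependence on $x$, and (sup) says that $\phi$ is superlinear at infinity.

\begin{theorem}\label{thm:main}
Let $\phi\in\Phi(\Omega)$ satisfy {\rm(B)}. For every family of kernels and every $f\in W^{1,1}_\loc(\Omega)$,
\begin{equation}\label{formula}
\lim_{\eps\to0^+}\varrho^\eps_{\#,\Omega}(f)=\varrho_\Omega(c_n|\nabla f|)
\quad\text{and}\quad
\lim_{\eps\to0^+}\|f\|^\eps_{\#,\Omega}=c_n\|\nabla f\|_\Omega
\end{equation}
in $[0,\infty]$. If {\rm(sup)} holds as well, both limits are infinite for $f\in L^1_\loc(\Omega)\setminus W^{1,1}_\loc(\Omega)$, so that $\nabla f\in\Lp(\Omega;\R^n)$ if and only if $\liminf_{\eps\to0^+}\|f\|^\eps_{\#,\Omega}<\infty$.
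\end{theorem}

\begin{remark}
Assumption (B) holds for \emph{every} $\phi$ that is independent of $x$. It also follows from (A) and (aDec), while (sup) follows from (A) and (aInc). So Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{FHR}. One cannot simply delete (aDec) from that theorem: \eqref{formula} may fail under (A) and (aInc) alone (Remark~\ref{rem:counter}).
\end{remark}

The proof rests on the inequality
\begin{equation}\label{intro-poinc}
\tfrac1rM^\#_{B(x,r)}f\le c_n\lambda+\fint_{B(x,r)}(|\nabla f|-\lambda)_+\,dy\qquad\text{for all }\lambda\ge0,
\end{equation}
see Theorem~\ref{thm:poinc}. It implies that, among Lipschitz functions with a given constant, affine ones have the largest mean oscillation on a ball. We have not found this in the literature. The case $\lambda=0$ is due to Acosta and Dur\'an \cite{AD}.

The next theorem shows that for doubling $\phi$ the only obstruction to \eqref{formula} is the failure of a Poincar\'e inequality.

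\begin{theorem}\label{thm:iff}
Let $\phi\in\Phi(\Omega)$ satisfy {\rm(loc)}. Consider the following statements, each made for all open $U\subset\Omega$ and all $f\in W^{1,1}_\loc(U)$, and in {\rm(b)} and {\rm(c)} for all families of kernels.
\begin{itemize}
\item[(a)] $\|S_rf\|_{U_r}\le C_U\|\nabla f\|_U$ for all $r>0$, with $C_U$ independent of $f$ and $r$.
\item[(b)] If $\|\nabla f\|_U<\infty$, then $\limsup_{\eps\to0^+}\|f\|^\eps_{\#,U}<\infty$.
\item[(c)] Formula \eqref{formula} holds on $U$.
\end{itemize}
Then {\rm(c)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(a)}. If $\phi$ is doubling, all three are equivalent.
\end{theorem}

Uniform boundedness of the averaging operators, Assumption (Av), implies (loc) and (a). Together with Proposition~\ref{prop:lower}, Theorem~\ref{thm:iff} therefore contains the main theorem of \cite{YYY}.

Without (sup), the gradient may be a measure. Following Eleuteri, Harjulehto and H\"ast\"o \cite{EHH}, but with the associate norm $\|\cdot\|'$ on the test fields, we set
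\[
V_\phi(f):=\sup\Big\{\int_\Omega f\dive w\,dx: w\in C^1_c(\Omega;\R^n),\ \|w\|'\le1\Big\}.
\]

\begin{theorem}\label{thm:BV}
Let $\phi\in\Phi(\Omega)$ satisfy {\rm(A)}, or only {\rm(Av)}. There is a constant $C$ such that, for all $f\in L^1_\loc(\Omega)$,
\[
c_nV_\phi(f)\le\liminf_{\eps\to0^+}\|f\|^\eps_{\#,\Omega}\le\sup_{\eps>0}\|f\|^\eps_{\#,\Omega}\le C\,V_\phi(f).
\]
\end{theorem}

\begin{theorem}\label{thm:linear}
Let $\phi\in\Phi(\Omega)$ satisfy {\rm(B)}. Suppose that $\phi(x,t)/t\to\phi'_\infty(x)$ locally uniformly in $x$ as $t\to\infty$, where $\phi'_\infty$ is continuous, bounded and bounded away from zero. If $f\in L^1_\loc(\Omega)\setminus BV_\loc(\Omega)$, then $\varrho^\eps_{\#,\Omega}(f)\to\infty$. If $f\in BV_\loc(\Omega)$, then
\begin{align*}
\liminf_{\eps\to0^+}\varrho^\eps_{\#,\Omega}(f)&\ge\varrho_\Omega(c_n|\nabla f|)+\kappa_n\int_\Omega\phi'_\infty\,d|D^jf|+c_n\int_\Omega\phi'_\infty\,d|D^cf|,\\
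\limsup_{\eps\to0^+}\varrho^\eps_{\#,\Omega}(f)&\le\varrho_\Omega(c_n|\nabla f|)+\kappa_n\int_\Omega\phi'_\infty\,d|D^jf|+\kappa_n\int_\Omega\phi'_\infty\,d|D^cf|.
\end{align*}
\end{theorem}

\begin{remark}
The limit thus exists when $D^cf=0$. Otherwise both bounds can be attained by one function (Remark~\ref{rem:cantor}). A similar effect is known for oscillation functionals built from disjoint cubes \cite{ABD}. Every Orlicz function is covered by Theorem~\ref{thm:main} with (sup) or by Theorem~\ref{thm:linear}. Two questions are left open. For non-doubling $\phi$ that depend on $x$, we have only a sufficient condition for \eqref{formula}. When $\phi'_\infty$ is finite on only a part of $\Omega$, we do not compute the contribution of $D^sf$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We first fix notation and recall the spaces. Then we list the assumptions, prove a Jensen-type inequality and use it to compare them.

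\subsection{Notation}
For $f\in BV_\loc$ we write $Df=\nabla f\,dx+D^sf$, and $D^sf=D^jf+D^cf$ for the jump and Cantor parts \cite{AFP}. For a function or a measure, $A_r$ denotes the average over $B(x,r)$. For a ball $B$ we put $M_B:=1+1/|B|$. We extend $S_rf$ by zero outside $\Omega_r$. On $\Omega_r$,
\begin{equation}\label{basic}
|S_rf-S_rg|\le S_r(f-g)\qquad\text{and}\qquad S_r(\xi\cdot x)=c_n|\xi|\quad(\xi\in\R^n).
\end{equation}
Since $\sgn(e\cdot z)$ has mean zero on $B(0,1)$ for every unit vector $e$, we also have
\begin{equation}\label{sign}
S_rf(x)\ge\frac1r\bigg|\fint_{B(0,1)}\sgn(e\cdot z)f(x+rz)\,dz\bigg|.
\end{equation}

\subsection{$\Phi$-functions and generalized Orlicz spaces}
We write $\phi\in\Phi(\Omega)$ if $\phi:\Omega\times[0,\infty)\to[0,\infty]$ is measurable in $x$, and each $\phi(x,\cdot)$ is convex and left-continuous with $\phi(x,0)=\phi(x,0^+)=0$ and limit $\infty$ at infinity. For measurable $U\subset\Omega$, let
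\[
\varrho_U(g):=\int_U\phi(x,|g|)\,dx,\qquad \|g\|_U:=\inf\{\lambda>0:\varrho_U(g/\lambda)\le1\}.
\]
The functions of finite norm form the Banach space $\Lp(U)$. The norm has the Fatou property, and $\|g\|_U\le1$ if and only if $\varrho_U(g)\le1$. The associate norm is $\|w\|':=\sup\{\int_\Omega|w||g|\,dx:\|g\|_\Omega\le1\}$. By the Lorentz--Luxemburg theorem \cite{Z}, $\|g\|_\Omega=\sup\{\int_\Omega|w||g|\,dx:\|w\|'\le1\}$.

We call $\phi$ \emph{doubling} if $\phi(x,2t)\le C\phi(x,t)$ for all $x$ and $t$. In that case dominated convergence holds in norm, and $\varrho_U$ is continuous and bounded on bounded subsets of $\Lp(U)$.

By Fatou's lemma, $r\mapsto\E_r(f)$ is lower semicontinuous. The definition of the kernels gives $\|f\|^\eps_{\#,\Omega}\le\sup_r\|S_rf\|_{\Omega_r}$ and
\begin{equation}\label{kernels}
\liminf_{r\to0}\E_r(f)\le\liminf_{\eps\to0^+}\varrho^\eps_{\#,\Omega}(f),\qquad
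\limsup_{\eps\to0^+}\varrho^\eps_{\#,\Omega}(f)\le\limsup_{r\to0}\E_r(f),
\end{equation}
where the second inequality requires $\sup_{r>0}\E_r(f)<\infty$.

\subsection{Main assumptions}
Pointwise conditions are required outside a fixed null set, which we ignore. The first assumption is that of \cite{FHR}, with $\phi^{-1}(y,s):=\inf\{t:\phi(y,t)\ge s\}$.
\begin{itemize}
\item[(A)] There are $\beta\in(0,1]$, $\sigma>0$ and $0\le h\in L^1(\Omega)\cap L^\infty(\Omega)$ such that
\begin{itemize}
\item[(A0)] $\phi(x,\beta\sigma)\le1\le\phi(x,\sigma)$;
\item[(A1)] $\phi(x,\beta t)\le\phi(y,t)$ if $x,y$ lie in a ball $B\subset\Omega$ and $\sigma\le t\le\phi^{-1}(y,1/|B|)$;
\item[(A2)] $\phi(x,\beta t)\le\phi(y,t)+h(x)+h(y)$ if $t\le\sigma$.
\end{itemize}
\item[(B)] There is $h\in L^1(\Omega)$ with $0\le h\le1$, and for each $K>0$ a constant $L(K)\ge1$, such that
\[
\phi(x,t)\le L(K)\big(\phi(y,t)+h(x)+h(y)\big)
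\]
whenever $x,y$ lie in a ball $B\subset\Omega$ and $\phi(y,t)\le KM_B$.
\item[(Av)] $\|A_rg\|_{\Omega_r}\le C\|g\|_\Omega$ for all $r>0$ and all measurable $g\ge0$.
\item[(loc)] For each compact $K\subset\Omega$, we have $\|\chi_K\|_\Omega<\infty$ and $\int_K|g|\,dx\le C_K\|g\|_\Omega$.
\item[(sup)] For each $s>0$ there is $g_s\in L^1_\loc(\Omega)$ with $\phi(x,t)\ge st-g_s(x)$ for all $t\ge0$.
\end{itemize}
Conditions similar to (B) are used for the density of smooth functions, e.g.\ in \cite{ACGY}. A non-doubling example is $e^{a(x)t}-1$ on a bounded set, with $a$ $\log$-H\"older continuous and bounded between positive constants.

The next lemma is modelled on H\"ast\"o's key estimate \cite{H}. The difference, which is essential without doubling, is that no constant is lost inside $\phi$.

\begin{lemma}\label{lem:jensen}
Assume {\rm(B)} and let $K_0\ge1$. There is a constant $C$ with the following property. If $B\subset\Omega$ is a ball, $x\in B$, $E\subset B$ has positive measure, $g\ge0$, and $m:=\fint_E\phi(y,g(y))\,dy\le K_0M_B$, then
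\[
\phi\Big(x,\fint_Eg\,dy\Big)\le C\Big(m+h(x)+\fint_Eh\,dy\Big).
\]
\end{lemma}

\begin{proof}
Write $M:=M_B$, $\theta:=\phi(x,\cdot)$ and $\Lambda(K):=(K+2)L(K)$. For $y,z\in B$, (B) gives
\begin{equation}\label{levels}
\phi(y,t)\le KM\quad\Rightarrow\quad\phi(z,t)\le\Lambda(K)M.
\end{equation}
Put $K_1:=\Lambda(2K_0)$, $K_2:=\Lambda(K_1)$, $K_3:=\Lambda(2K_2)$, and
\[
a:=\max\{t:\theta(t)\le K_1M\}\le b:=\max\{t:\theta(t)\le K_3M\}.
\]
By \eqref{levels}, every $y\in B$ satisfies $\phi(y,a)\le K_2M$, $\phi(y,t)>2K_0M$ for $t>a$, and $\phi(y,t)>2K_2M$ for $t>b$. We claim that
\[
2K_0M(t-a)_+\le(b-a)\phi(y,t)\qquad\text{whenever }\phi(y,t)<\infty.
\]
This is clear for $t\le b$. If $b<b'<t$, convexity gives
\[
\frac{\phi(y,t)}{t-a}\ge\frac{\phi(y,b')-\phi(y,a)}{b'-a}\ge\frac{K_2M}{b'-a}.
\]
Since $K_2\ge2K_0$, the claim follows as $b'\to b$.

Let $\tau:=\fint_Eg\,dy$ and $\tau':=\fint_E\min\{g,b\}\,dy$. Averaging the claim with $t=g(y)$, we get
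\[
\max\{\tau-a,\ \tau-\tau'\}\le\fint_E(g-a)_+\,dy\le\frac{(b-a)m}{2K_0M}\le\frac{b-a}2 .
\]
If $\tau>\tau'$, then $b>a$ and $b-\tau\ge(b-a)/2$, so by convexity
\[
\theta(\tau)-\theta(\tau')\le(\tau-\tau')\frac{\theta(b)}{b-\tau}\le\frac{K_3}{K_0}\,m .
\]
Finally, $\phi(y,b)\le\Lambda(K_3)M$ by \eqref{levels}. Jensen's inequality and (B) yield
\[
\theta(\tau')\le\fint_E\theta(\min\{g,b\})\,dy\le L(\Lambda(K_3))\Big(m+h(x)+\fint_Eh\,dy\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:relations}
If $\phi$ is doubling, {\rm(A)} implies {\rm(B)}. Each of {\rm(A)} and {\rm(B)} implies {\rm(Av)}, and {\rm(Av)} implies {\rm(loc)} and statement {\rm(a)} of Theorem~\ref{thm:iff}.
\end{lemma}

\begin{proof}
Assume (A). Let $x,y\in B\subset\Omega$, $K\ge1$, $\phi(y,t)\le KM_B$ and $s:=t/(4K)$. Then $\phi(y,s)\le M_B/4$. If $s>\sigma$, then (A0) gives $M_B\ge4$, so that $\phi(y,s)<1/|B|$ and (A1) applies to $s$. Otherwise (A2) applies. In both cases
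\begin{equation}\label{fromA}
\phi\big(x,\tfrac{\beta t}{4K}\big)\le\phi(y,t)+h(x)+h(y).
\end{equation}
For doubling $\phi$ this gives (B), after normalizing $h$.

That (A) implies (Av) is a consequence of the key estimate of \cite{H}; here is the argument. Let $\theta(t):=\phi(x,\beta t/4)$, $C_0:=1+2\|h\|_\infty$ and $b:=\max\{t:\theta(t)\le C_0M_B\}$. By \eqref{fromA}, $\theta(t)\le C_0\phi(y,t)+h(x)+h(y)$ for $t\le b$. Also $\phi(y,t)>M_B$ for $t>b$, and hence $\phi(y,t)\ge M_Bt/b$ for such $t$. Let $g\ge0$, $\varrho_\Omega(g)\le1$ and $m:=\fint_B\phi(y,g)\,dy\le M_B$. Then
\[
\theta\Big(\frac12\fint_Bg\,dy\Big)\le\frac12\fint_B\theta(g\chi_{\{g\le b\}})\,dy+\frac12\theta\Big(\frac{bm}{M_B}\Big)\le C_0m+h(x)+\fint_Bh\,dy .
\]
Taking $B=B(x,r)$ and integrating over $\Omega_r$ gives (Av). Under (B), we integrate Lemma~\ref{lem:jensen} with $E=B$ instead.

Now assume (Av). If $B=B(x_0,\rho)$ and $x_0\in\Omega_{3\rho}$, then $A_{2\rho}g\ge2^{-n}\fint_Bg\,dy$ on $B$. Thus $\|\chi_B\|_\Omega\fint_Bg\,dy\le C\|g\|_\Omega$. Since $\Lp(B)\ne\{0\}$ and $\|\chi_B\|_\Omega>0$, (loc) follows. Statement (a) follows from $S_rf\le A_r|\nabla f|$, which is \eqref{intro-poinc} with $\lambda=0$.
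\end{proof}

\section{Auxiliary results}

We prove \eqref{intro-poinc} by the localization method of Lov\'asz and Simonovits \cite{LS}. The weight in the following one-dimensional lemma is chosen so that equality holds for $a=0$, $u(t)=t$ and $\lambda=1$.

\begin{lemma}\label{lem:needle}
Let $\nu$ be the probability measure on $[-1,1]$ with density proportional to $e^{at}$, $a\in\R$. If $u\in C^1([-1,1])$, $\bar u:=\int u\,d\nu$ and $\lambda\ge0$, then
\[
\int|u-\bar u|\,d\nu\le\frac{2\lambda}\pi\int\sqrt{1-t^2}\,d\nu+\int(|u'|-\lambda)_+\,d\nu .
\]
\end{lemma}

\begin{proof}
By reflection and continuity we may assume that $a>0$. The mean of $\nu$ is $m=\coth a-1/a$. We first prove that
\begin{equation}\label{chain}
\int|t-m|\,d\nu\le\frac{1-m^2}2\le\frac34\int(1-t^2)\,d\nu\le\frac2\pi\int\sqrt{1-t^2}\,d\nu .
\end{equation}

For $l>0$ and $b\in\R$, two integrations by parts give
\[
\int_0^l\Big(1-\frac{2t}l+\frac{bt}3\Big)e^{bt}\,dt=\frac{b^2}{3l}\int_0^lt^2(l-t)e^{bt}\,dt\ge0 .
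\]
So the mean $d$ of the normalized density $e^{bt}$ on $[0,l]$ satisfies $1/d\ge2/l-b/3$. Let $d_\pm$ be the conditional mean of $|t-m|$ on $\{\pm(t-m)>0\}$, which corresponds to $l=1\mp m$ and $b=\pm a$. With $I:=\frac12\int|t-m|\,d\nu$, these two sets have measures $I/d_\pm$. Therefore
\[
\frac1I=\frac1{d_+}+\frac1{d_-}\ge\frac2{1-m}+\frac2{1+m}=\frac4{1-m^2},
\]
which is the first inequality in \eqref{chain}.

Next, $\int(1-t^2)\,d\nu=2m/a$, and $dm/da$ is the variance $1-m^2-2m/a$. The function $m/a=2\sum_{k\ge1}(a^2+k^2\pi^2)^{-1}$ is decreasing, so $dm/da\le m/a$. Thus $1-m^2\le3m/a$, which is the second inequality.

The even function $q(t):=\frac2\pi\sqrt{1-t^2}-\frac34(1-t^2)$ has integral zero over $[-1,1]$. For some $t_0\in(0,1)$, it is negative when $|t|<t_0$ and non-negative otherwise. Hence $\int_{-1}^1qe^{at}\,dt=\int_{-1}^1q\,(\cosh at-\cosh at_0)\,dt\ge0$, and \eqref{chain} is proved.

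We turn to general $u$. Let $\sigma:=\sgn(u-\bar u)$, $\bar\sigma:=\int\sigma\,d\nu$ and $k(t):=\int_t^1(\sigma-\bar\sigma)\,d\nu$. Since $k(\pm1)=0$,
\[
\int|u-\bar u|\,d\nu=\int_{-1}^1ku'\,dt\le\lambda\int_{-1}^1|k|\,dt+\int_{-1}^1|k|\,(|u'|-\lambda)_+\,dt .
\]
Let $F$ and $p$ be the distribution function and the density of $\nu$. Writing $k(t)=\int\sigma\,(\chi_{(t,1)}-1+F(t))\,d\nu$, we find that
\[
|k(t)|\le2F(t)(1-F(t))=\frac{2(\cosh a-\cosh at)}{a\sinh a}\,p(t)\le\frac{2\tanh(a/2)}a\,p(t)\le p(t).
\]
This handles the last integral. Now let $J=(\alpha,\beta)$ be a component of $\{k\ne0\}$, and let $m_J$ be the mean of $t$ on $J$ with respect to $\nu$. The function $k$ has constant sign on $J$ and vanishes at the endpoints. Integrating by parts and applying \eqref{chain}, rescaled to $J$, we obtain
\[
\int_J|k|\,dt=\bigg|\int_J(t-m_J)\sigma\,d\nu\bigg|\le\frac2\pi\int_J\sqrt{(\beta-t)(t-\alpha)}\,d\nu\le\frac2\pi\int_J\sqrt{1-t^2}\,d\nu .
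\]
Summing over $J$ completes the proof.
\end{proof}

We use the following case of the localization theorem of Fradelizi and Gu\'edon \cite{FG}. \emph{Let $K\subset\R^n$ be compact and convex, and let $v$ and $G$ be continuous on $K$. Consider the $\log$-concave probability measures $\nu$ on $K$ with $\int v\,d\nu\ge0$. If there are any, the supremum of $\int G\,d\nu$ over them is attained at a Dirac mass or at a measure with $\log$-affine density on a segment.}

\begin{theorem}\label{thm:poinc}
Let $B\subset\R^n$ be a ball of radius $r$ and $f\in BV(B)$. For every $\lambda\ge0$,
\begin{equation}\label{poinc}
\tfrac1rM^\#_Bf\le c_n\lambda+\fint_B(|\nabla f|-\lambda)_+\,dy+\frac{|D^sf|(B)}{|B|}.
\end{equation}
Consequently, there is a set $E\subset B$ with $|E|=c_n|B|$ such that
\begin{equation}\label{poincE}
\tfrac1rM^\#_Bf\le\fint_Ec_n|\nabla f|\,dy+\frac{|D^sf|(B)}{|B|}.
\end{equation}
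\end{theorem}

\begin{proof}
By scaling, let $B=B(0,1)$. Assume first that $f\in C^1(\overline B)$. Set
\[
\Psi(y):=\tfrac2\pi\sqrt{1-|y|^2},\qquad G:=2(f-f_B)_+-\lambda\Psi-(|\nabla f|-\lambda)_+ .
\]
On a chord of half-length $l$ parallel to $e_1$, both $\Psi$ and $|y_1|$ have integral $l^2$. Hence $\fint_B\Psi\,dy=c_n$, and \eqref{poinc} says that $\fint_BG\,dy\le0$.

We apply the localization theorem with $K=\overline B$ and $v=f_B-f$. The uniform measure is admissible, so it suffices to show that $\int G\,d\nu\le0$ for admissible $\nu$ of the two extremal types. For a Dirac mass this is clear. Otherwise, parametrize the segment as $y=y_0+lte$, where $|t|\le1$, $|e|=1$ and $l\le1$, and put $u(t):=f(y)$. Then $|u'|\le l|\nabla f|$. Moreover $l^2(1-t^2)\le1-|y|^2$, because the difference is affine in $t$ and non-negative at $t=\pm1$. Admissibility means that $\bar u\le f_B$. Lemma~\ref{lem:needle}, with $l\lambda$ in place of $\lambda$, gives
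\[
2\int(f-f_B)_+\,d\nu\le\int|u-\bar u|\,d\nu\le\lambda\int\Psi\,d\nu+\int(|\nabla f|-\lambda)_+\,d\nu ,
\]
as required.

For $f\in BV(B)$, we apply this to mollifications $f_\delta$ on concentric balls $B'\Subset B$. For small $\delta$, Jensen's inequality gives
\[
\int_{B'}(|\nabla f_\delta|-\lambda)_+\,dy\le\int_B(|\nabla f|-\lambda)_+\,dy+|D^sf|(B).
\]
Letting $\delta\to0$ and then $B'\nearrow B$ proves \eqref{poinc}. For \eqref{poincE}, choose $\lambda$ and $E$ with $|E|=c_n|B|$ such that $|\nabla f|\ge\lambda$ on $E$ and $|\nabla f|\le\lambda$ on $B\setminus E$.
\end{proof}

In particular, $S_rf\le A_r|Df|$. We next describe the limits of $S_rf$.

\begin{lemma}\label{lem:limits}
Let $f\in L^1_\loc(\Omega)$.
\begin{itemize}
\item[(i)] If $f\in BV_\loc(\Omega)$, then $S_rf\to c_n|\nabla f|$ a.e.\ as $r\to0$.
\item[(ii)] If $r_j\to0$ and $S_{r_j}f\,dx$ converges to a Radon measure $\mu$ in duality with $C_c(\Omega)$, then $f\in BV_\loc(\Omega)$ and
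\[
c_n|\nabla f|\,dx+\kappa_n|D^jf|+c_n|D^cf|\le\mu\le c_n|\nabla f|\,dx+\kappa_n|D^sf| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\ell(y):=\nabla f(x)\cdot y$, \eqref{basic} gives $\big|S_rf(x)-c_n|\nabla f(x)|\big|\le A_r|D(f-\ell)|(x)$. This tends to zero for a.e.\ $x$ by Lebesgue's differentiation theorem.

(ii) For $\zeta\in C^1_c(\Omega)$ and small $r$, \eqref{sign} and a change of variables give
\[
\int|\zeta|S_rf\,dx\ge\bigg|\int f(y)\fint_{B(0,1)}\sgn(e\cdot z)\frac{\zeta(y-rz)-\zeta(y)}r\,dz\,dy\bigg|\ \longrightarrow\ c_n\bigg|\int f\,\partial_e\zeta\,dy\bigg| .
\]
Thus $c_n|\partial_ef|\le\mu$ for every unit vector $e$. It follows that $f\in BV_\loc(\Omega)$ and $c_n|Df|\le\mu$.

For the jump part we use \cite[Sections~3.6--3.9]{AFP}. We have $|D^jf|=|f^+-f^-|\,\mathcal H^{n-1}|_{J_f}$. Up to an $\mathcal H^{n-1}$-null set, the jump set $J_f$ is covered by countably many $C^1$ graphs, and the jump direction $\nu_f$ is normal to them a.e. Let $\Gamma$ be one of these, a graph in the direction $e$. Let $m(\tau):=M^\#_{B(\tau e_1,1)}\chi_{\{y_1>0\}}$. For a characteristic function $g$ we have $M^\#_Bg=\fint_B\fint_B|g(y)-g(z)|\,dy\,dz$, so $\int_\R m\,d\tau=\kappa_n$. At every $z\in J_f$, the definition of a jump point gives
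\[
M^\#_{B(z+rse,r)}f\to|f^+(z)-f^-(z)|\,m(s\,e\cdot\nu_f(z))\qquad\text{as }r\to0 .
\]
For $0\le u\in C_c(\Omega)$ and small $r$, the change of variables $x=z+rse$ yields
\[
\int uS_rf\,dx\ge\int_{J_f\cap\Gamma}\int_\R u(z+rse)\,M^\#_{B(z+rse,r)}f\;|e\cdot\nu_f|\,ds\,d\mathcal H^{n-1}(z).
\]
By Fatou's lemma, $\mu\ge\kappa_n|D^jf|$ on $\Gamma$. The three parts of $Df$ are mutually singular, so the lower bound follows.

For the upper bound, let $u^r(x):=\max_{\overline B(x,r)}u$. For smooth $f$,
\[
S_rf(x)\le\fint_{B(0,1)}\fint_{B(0,1)}\int_0^1\big|\nabla f\big(x+rz+r\tau(y-z)\big)\cdot(y-z)\big|\,d\tau\,dy\,dz .
\]
Hence $\int uS_rf\,dx\le\kappa_n\int u^r\,d|Df|$ for small $r$, and this extends to $BV_\loc$ by mollification. Applying it to $f-\xi\cdot x$ and using \eqref{basic}, we get
\[
\mu\le c_n|\xi|\,dx+\kappa_n|\nabla f-\xi|\,dx+\kappa_n|D^sf|\qquad\text{for all }\xi\in\mathbb Q^n .
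\]
Taking the infimum of the densities over $\xi$ finishes the proof.
\end{proof}

\section{Main results}

If the modular formula in \eqref{formula} holds for all multiples of $f$, then so does the norm formula. Indeed, $\varrho_\Omega(c_n|\nabla f|/\lambda)$ is less than $1$ for $\lambda>c_n\|\nabla f\|_\Omega$ and greater than $1$ for $\lambda<c_n\|\nabla f\|_\Omega$. By \eqref{kernels}, it therefore suffices to study $\E_r$. Theorem~\ref{thm:main} follows from the next two propositions. The first needs no regularity in $x$.

\begin{proposition}\label{prop:lower}
Let $\phi\in\Phi(\Omega)$. If $f\in W^{1,1}_\loc(\Omega)$, then $\liminf_{r\to0}\E_r(f)\ge\varrho_\Omega(c_n|\nabla f|)$. If {\rm(sup)} holds and $f\in L^1_\loc(\Omega)\setminus W^{1,1}_\loc(\Omega)$, then $\E_r(f)\to\infty$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:limits}(i), Fatou's lemma and the lower semicontinuity of $\phi(x,\cdot)$. For the second, suppose that $\E_{r_j}(f)\le C$ with $r_j\to0$. For every open $O\Subset\Omega$, every $s>0$ and large $j$, (sup) gives $\int_OS_{r_j}f\,dx\le\frac1s(C+\int_Og_s\,dx)$. So a subsequence of $S_{r_j}f\,dx$ converges to a measure $\mu$ that obeys the same bound. Letting $O$ shrink to a null set and then $s\to\infty$, we see that $\mu$ is absolutely continuous. Lemma~\ref{lem:limits}(ii) now gives $f\in W^{1,1}_\loc(\Omega)$.
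\end{proof}

\begin{proposition}\label{prop:upper}
Assume {\rm(B)}. If $f\in W^{1,1}_\loc(\Omega)$ and $\varrho_\Omega(c_n|\nabla f|)<\infty$, then $\sup_{r>0}\E_r(f)<\infty$ and $\lim_{r\to0}\E_r(f)=\varrho_\Omega(c_n|\nabla f|)$.
\end{proposition}

\begin{proof}
Let $H:=\phi(\cdot,c_n|\nabla f|)+h$, extended by zero to $\R^n$. For $x\in\Omega_r$, let $E\subset B(x,r)$ be the set in \eqref{poincE}. Lemma~\ref{lem:jensen} applies to $g=c_n|\nabla f|$ with $K_0=1+\varrho_\Omega(g)/c_n$. It gives
\begin{equation}\label{dominate}
\phi\Big(x,\fint_Ec_n|\nabla f|\,dy\Big)\le C\big(A_rH(x)+H(x)\big),
\end{equation}
with $C$ independent of $x$ and $r$. By \eqref{poincE}, the right-hand side dominates $\phi(x,S_rf(x))$. Hence $\E_r(f)\le2C\|H\|_{L^1}$.

For a.e.\ $x$, the values $\phi(x,S_rf(x))$ are finite for all $r$. Since $\phi(x,\cdot)$ is continuous on the interval where it is finite, Lemma~\ref{lem:limits}(i) shows that they converge to $\phi(x,c_n|\nabla f(x)|)$. The majorants converge a.e.\ and in $L^1$, so the generalized dominated convergence theorem applies.
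\end{proof}

In Theorem~\ref{thm:iff}, the implications (c)$\Rightarrow$(b) and (a)$\Rightarrow$(b) are immediate. The others follow from the next two propositions, together with Proposition~\ref{prop:lower}.

\begin{proposition}
Under {\rm(loc)}, statement {\rm(b)} implies {\rm(a)}.
\end{proposition}

\begin{proof}
Fix $U$, and form $\E_r$ on $U$. Suppose that $\|\nabla f\|_U<\infty$ and $\sup_r\|S_rf\|_{U_r}=\infty$. For each $k\in\mathbb N$ there is then an $r$ with $\E_r(f/k^2)>1$. By convexity and lower semicontinuity, $\E_r(f/k)>k$ for all $r$ in some bounded interval $I_k$. With $k:=\lceil1/\eps\rceil$, the functions
\[
\psi_\eps:=\frac{\chi_{I_k}}{k|I_k|}+\Big(1-\frac1k\Big)\frac{\chi_{(0,\eps)}}\eps
\]
form a family of kernels for which $\|f\|^\eps_{\#,U}\ge k$. This contradicts (b).

So $\nabla f\mapsto\sup_r\|S_rf\|_{U_r}$ is a finite seminorm on the space of gradients in $\Lp(U;\R^n)$. By (loc), this space is closed, and convergence in it implies pointwise convergence of $S_rf$. The seminorm is thus lower semicontinuous by the Fatou property. By Baire's theorem it is bounded.
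\end{proof}

\begin{proposition}
Let $\phi$ be doubling and satisfy {\rm(loc)} and {\rm(a)}. If $f\in W^{1,1}_\loc(\Omega)$ and $\|\nabla f\|_\Omega<\infty$, then $\sup_r\E_r(f)<\infty$ and $S_rf\to c_n|\nabla f|$ in $\Lp(\Omega)$. The same holds on every open subset of $\Omega$.
\end{proposition}

\begin{proof}
The hypotheses pass to open subsets, and the bound on $\E_r(f)$ follows from (a) and doubling. We prove the convergence in three steps.

\emph{Step 1: a uniform constant.} We find a finite set $F\subset\Omega$ and $r_0,C_0>0$ such that
\begin{equation}\label{uniform}
\|S_rg\|_{U_r}\le C_0\|\nabla g\|_U\quad\text{for all open }U\subset\Omega':=\Omega\setminus F,\ g\in W^{1,1}_\loc(U),\ r<r_0 .
\end{equation}
We claim that each point $p$ of the one-point compactification $\Omega\cup\{\infty\}$ has an open neighbourhood $N_p$ such that (a) holds with a single constant for all open $U\subset N_p\setminus\{p\}$. If not, every punctured neighbourhood of $p$ contains an open set $U^j$, with a function $g_j$ and a radius $r_j$, such that
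\[
\|\nabla g_j\|_{U^j}\le2^{-j}\quad\text{and}\quad\|S_{r_j}g_j\|_{(U^j)_{r_j}}>j .
\]
By the Fatou property we may shrink $U^j$ so that $U^j\Subset\Omega\setminus\{p\}$. We can therefore choose the sets $U^j$ inductively to be disjoint. The function equal to $g_j$ on $U^j$ then violates (a) on $\bigcup_jU^j$. This proves the claim.

Cover the compact set $\Omega\setminus N_\infty$ by finitely many $N_p$, $p\in F$. By the Lebesgue number lemma, every sufficiently small closed ball in $\Omega$ lies in some $N_p$ with $p\in F\cup\{\infty\}$. Hence $U_r\subset\bigcup_p(U\cap N_p)_r$ for $r<r_0$, and \eqref{uniform} follows.

\emph{Step 2: functions that are constant near each point of $F$.} For such $f$ and small $r$, $S_rf$ vanishes outside $\Omega'_r$. Let $\delta>0$. Step functions are dense in $\Lp$, by (loc) and dominated convergence. So there are finitely many disjoint open cubes $Q_i\Subset\Omega'$ and vectors $\xi_i$ with $\|\nabla f-\sum_i\xi_i\chi_{Q_i}\|_\Omega<\delta$. Let $U:=\bigcup_iQ_i$ and $\ell(x):=\xi_i\cdot x$ on $Q_i$. By \eqref{basic}, and \eqref{uniform} applied to $f-\ell$,
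\[
\big\|S_rf-c_n|\nabla f|\big\|_{U_r}\le(C_0+1)\delta .
\]
Choose a compact $K\subset U$ with $\|\nabla f\|_{\Omega\setminus K}<2\delta$, and let $V:=\Omega'\setminus K$. For small $r$ we have $K\subset U_r$ and $\Omega'_r\subset U_r\cup V_r$. Therefore
\[
\big\|S_rf-c_n|\nabla f|\big\|_{\Omega\setminus U_r}\le\|S_rf\|_{V_r}+\|\nabla f\|_{\Omega\setminus K}\le2(C_0+1)\delta .
\]
As $\delta$ was arbitrary, $S_rf\to c_n|\nabla f|$.

\emph{Step 3: approximation.} By \eqref{basic} and (a) on $\Omega$, it remains to find $\tilde f$ as in Step~2 with $\|\nabla(f-\tilde f)\|_\Omega$ arbitrarily small. If $n=1$, we replace $f'$ by zero near $F$ and integrate. Let $n\ge2$. We modify $f$ near one point of $F$ at a time, say near $0$. For small $\rho$ put
\[
R:=\{2\rho<|x|<3\rho\},\quad R':=\{\rho<|x|<4\rho\},\quad s:=\rho/10,\quad N:=\|\nabla f\|_{R'} .
\]
Constants below are independent of $\rho$, and \eqref{uniform} is used with $U=R'$. Telescoping gives $|f-A_sf|\le2^n\sum_{k\ge0}2^{-k}s\,S_{2^{-k}s}f$ a.e.\ in $R$. Thus $\|f-A_sf\|_R\le CsN$.

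Cover $R$ by at most $C(n)$ balls $B_i$ of radius $s$ centred in $R$. Since $R$ is connected, any two of them are joined by a chain of intersecting ones. For every $x\in B_i$ we have $\osc_{B_i}A_sf\le Cs\,S_{4s}f(x)$, so
\[
\|\chi_{B_i}\|_\Omega\,\osc_{B_i}A_sf\le CsN .
\]
If $B_j$ meets $B_i$, a standard bump function $\eta$ on $B_j$ satisfies $|\nabla\eta|\le C\chi_{B_j}/s$, and $S_{4s}\eta\ge1/(Cs)$ on $B_i$. Thus $\|\chi_{B_i}\|_\Omega\le C\|\chi_{B_j}\|_\Omega$ by \eqref{uniform}. Following chains, we get $\|\chi_R\|_\Omega\le C\|\chi_{B_i}\|_\Omega$ for all $i$, and then $\|\chi_R\|_\Omega\osc_RA_sf\le CsN$. Hence $\|f-c\|_R\le C\rho N$ for some $c\in\R$.

Let $\tilde f:=c+\zeta(f-c)$, where $0\le\zeta\le1$, $\zeta=0$ on $B(0,2\rho)$, $\zeta=1$ outside $B(0,3\rho)$ and $|\nabla\zeta|\le C/\rho$. Then $\|\nabla(f-\tilde f)\|_\Omega\le C\|\nabla f\|_{B(0,4\rho)}$, which tends to zero with $\rho$.
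\end{proof}

We now allow the gradient to be a measure.

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
By Lemma~\ref{lem:relations}, (Av) and (loc) hold. Let $\lambda>\liminf_{\eps}\|f\|^\eps_{\#,\Omega}$. By \eqref{kernels} there are $r_j\to0$ with $\E_{r_j}(f/\lambda)\le1+1/j$, so that $\|S_{r_j}f\|_\Omega\le\lambda(1+1/j)$. By (loc), a subsequence of $S_{r_j}f\,dx$ converges to a measure $\mu$. For $w\in C^1_c(\Omega;\R^n)$, Lemma~\ref{lem:limits}(ii) gives
\[
c_n\int_\Omega f\dive w\,dx\le\int_\Omega|w|\,d\mu\le\lambda\|w\|' .
\]
This is the lower bound.

Conversely, let $V_\phi(f)<\infty$. Then $f\in BV_\loc(\Omega)$ by (loc). Let $g\ge0$ be bounded, with compact support in $\Omega_r$ and $\|g\|'\le1$. Then $A_rg\in C_c(\Omega)$, and $\|A_rg\|'\le C$ by (Av) and Fubini's theorem. Since $S_rf\le A_r|Df|$,
\[
\int gS_rf\,dx\le\int A_rg\,d|Df|=\sup\Big\{\int f\dive w\,dx:w\in C^1_c(\Omega;\R^n),\ |w|\le A_rg\Big\}\le CV_\phi(f).
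\]
Monotone convergence and the Lorentz--Luxemburg theorem give $\|S_rf\|_{\Omega_r}\le CV_\phi(f)$ for all $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\omega(x,t):=\phi'_\infty(x)t-\phi(x,t)\ge0$. On compact sets, $\omega(x,t)\le\delta t+C_\delta$ for every $\delta>0$. If $\E_{r_j}(f)$ is bounded along some $r_j\to0$, then $S_{r_j}f$ is bounded in $L^1_\loc$, and $f\in BV_\loc(\Omega)$ by Lemma~\ref{lem:limits}(ii). This proves the first claim.

Let $f\in BV_\loc(\Omega)$. Since $S_rf\le A_r|Df|$, every sequence $r_j\to0$ has a subsequence along which $S_{r_j}f\,dx\to\mu$. The functions $\omega(x,S_{r_j}f)$ are locally equi-integrable and converge a.e.\ to $\omega(x,c_n|\nabla f|)$. The absolutely continuous part of $\mu$ is $c_n|\nabla f|\,dx$, by Lemma~\ref{lem:limits}(ii). Hence, for $u\in C_c(\Omega)$ with $0\le u\le1$,
\begin{equation}\label{local}
\lim_{j\to\infty}\int u\,\phi(x,S_{r_j}f)\,dx=\int u\,\phi(x,c_n|\nabla f|)\,dx+\int u\,\phi'_\infty\,d\mu^s .
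\end{equation}
The lower bound follows from Lemma~\ref{lem:limits}(ii) as $u\nearrow1$.

For the upper bound, assume that its right-hand side is finite. By convexity, $\phi(x,t+s)\le\phi(x,t)+\phi'_\infty(x)s$. The proof of \eqref{dominate} also applies to $f\in BV_\loc$, so \eqref{poincE} gives
\[
\phi(x,S_rf)\le A_r\gamma+CH,\qquad\text{where }\gamma:=CH\,dx+(\sup\phi'_\infty)|D^sf|
\]
is a finite measure. Thus $\sup_r\E_r(f)<\infty$ and
\[
\limsup_{r\to0}\int_{\Omega_r}(1-u)\phi(x,S_rf)\,dx\le\int_\Omega(1-u)\,(d\gamma+CH\,dx).
\]
We add this to \eqref{local}, let $u\nearrow1$, and conclude by Lemma~\ref{lem:limits}(ii) and \eqref{kernels}.
\end{proof}

We end with three remarks on sharpness.

\begin{remark}\label{rem:counter}
Let $\Omega=(-1,1)^n$ and $\phi(x,t)=e^{(a(x)t)^2}-1$, where $a=1$ for $x_1<0$ and $a=\Lambda>1$ for $x_1\ge0$. Then (A) holds with $\sigma=1$ and $\beta=1/(2\Lambda)$. Also $\phi(x,t)/t^2$ is increasing, so (aInc) holds. Let $f=f(x_1)$ with $f'=\sqrt{\log(1/|x_1|)}\,\chi_{\{x_1<0\}}$. Then $\varrho_\Omega(c_n|\nabla f|)$ and $\|\nabla f\|_\Omega$ are finite and independent of $\Lambda$. For $x\in\Omega_r$ with $0<x_1<r/2$, \eqref{sign} gives
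\[
S_rf(x)\ge\vartheta\sqrt{\log(1/r)},\qquad \vartheta:=\frac12\fint_{B(0,1)}\big(|z_1|-\tfrac12\big)_+\,dz .
\]
Hence $\E_r(f/\lambda)\ge\frac r2(r^{-(\Lambda\vartheta/\lambda)^2}-1)$ for small $r$, and this tends to infinity when $\lambda<\Lambda\vartheta$. For large $\Lambda$, both formulas in \eqref{formula} fail. In particular, (a) does not imply (c) without doubling.
\end{remark}

\begin{remark}
Let $\Omega=\R$ and assume (loc). Then (a) is equivalent to (Av), since a primitive $f$ of $g\ge0$ satisfies $S_{2r}f\ge\frac14A_rg$ by \eqref{sign}.

In any dimension, consider $\phi(x,t)=t^p+(x_1)_+^\alpha t^q$ on $B(0,1)$, with $1\le p<q$ and $\alpha>0$. Then (c) holds if and only if $q/p\le1+\alpha/n$. In this range (B) follows from $(x_1)_+^\alpha\le C((y_1)_+^\alpha+|x-y|^\alpha)$. Outside it, let $f_s$ be a bump of height $s^{1-n/p}$ on $B(-se_1,s)$. Then $\|\nabla f_s\|_\Omega\le C$, but $S_{4s}f_s\ge s^{-n/p}/C$ on $B(se_1,s)$. So $\E_{4s}(f_s/\lambda)\ge s^{n+\alpha-nq/p}/C_\lambda\to\infty$ as $s\to0$, for every $\lambda$, and (a) fails.
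\end{remark}

\begin{remark}\label{rem:cantor}
Let $\Omega=\R$ and $\phi(t)=t$, so that $c_1=\frac12$ and $\kappa_1=\frac23$. Fix a family of kernels. The increasing functions that equal $0$ on $(-\infty,0)$ and $1$ on $(1,\infty)$ form a complete metric space under the $L^1$ distance. Each $\varrho^\eps_{\#,\R}$ is continuous on it, because $\E_r\le1$ and $|\E_r(f)-\E_r(g)|\le\frac2r\|f-g\|_{L^1}$. Lipschitz functions and step functions are both dense in this space, and for them the limit is $\frac12$ and $\frac23$, respectively. By Baire's theorem, a generic $f$ has lower limit $\frac12$ and upper limit $\frac23$. Theorem~\ref{thm:linear} then forces $Df=D^cf$, and both of its bounds are attained.
\end{remark}

\end{document}
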